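\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,bm,enumerate,hyperref}

\newcommand{\mat}[1]{\bm{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\fnorm}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\Isom}[2]{\mathbb{V}_{#1}^{#2}}
\newcommand{\lmax}{\lambda_{\mathrm{max}}}
\newcommand{\lmin}{\lambda_{\mathrm{min}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Eigenvalue Tail Bounds from Three Lines]{Tail Bounds for All Eigenvalues\\
from the Three-Lines Theorem}
\author{Claude}
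\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a one-page proof of the minimax Laplace transform bound of Gittens
and Tropp, which controls each eigenvalue of a sum of independent random
self-adjoint matrices. The original proof rests on a concavity theorem of Lieb and
Seiringer. The present one applies Hadamard's three-lines theorem to a single
scalar function, and it uses no operator monotonicity, operator convexity, or
entropy inequality. The concavity theorem itself comes out as a special case. As an
example, we recover the Gittens--Tropp theorem on relative-error estimation of the
dominant eigenvalues of a Gaussian covariance matrix.
\end{abstract}

\maketitle

\section{Introduction}

The Laplace transform method is easy for scalars because the exponential of a sum
is a product. For matrices this identity fails, and the standard replacement is a
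deep concavity theorem of Lieb. To reach the interior eigenvalues, Gittens and
Tropp \cite{GT11} compress the random sum to a subspace and invoke an extension of
Lieb's theorem due to Lieb and Seiringer \cite{LS05}. They call their main result
the minimax Laplace transform. Its basic form is as follows; the complete
statement is Theorem~\ref{thm:main}.

\begin{thm}\label{thm:intro}
Let $\mat{X}_1,\dots,\mat{X}_m$ be independent random self-adjoint $n\times n$
matrices, and let $\mat{A}_1,\dots,\mat{A}_m$ be fixed self-adjoint matrices with
$\E\e^{\mat{X}_j}\preceq\e^{\mat{A}_j}$. For $1\le k\le n$ and $t\in\R$,
\[
\Prob{\lambda_k\Big(\sum\nolimits_j\mat{X}_j\Big)\ge t}
\le \e^{-t}\cdot\min_{\mat{V}}\,
\tr\exp\Big\{\sum\nolimits_j\mat{V}^*\mat{A}_j\mat{V}\Big\},
\]
where $\mat{V}$ ranges over the $n\times(n-k+1)$ matrices with orthonormal columns.
\end{thm}

We prove this result without any concavity theorem. The point is that the
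exponential of a sum and the product of the exponentials still agree to first order
at the origin, and that first order is enough. We consider a product of factors
$\e^{z\mat{X}_j}\e^{-z\mat{A}_j}$ for complex $z$. On the line $\Re z=0$, each
factor is unitary. On the line $\Re z=1/2$, the hypothesis says exactly that each
factor is a contraction in mean square. The three-lines theorem turns these two
facts into a bound on a derivative at $z=0$, and that bound is the inequality we
need.

\subsection{Related Work}

The matrix Laplace transform method originates with Ahlswede and Winter
\cite{AW02}. Tropp \cite{Tro12a} obtained its sharp form from Lieb's theorem
\cite[Thm.~6]{Lie73} that $\mat{P}\mapsto\tr\exp(\mat{H}+\log\mat{P})$ is concave,
and his recent survey \cite{Tro26} still takes this route. Accordingly, a complete
proof of Theorem~\ref{thm:intro} along established lines has three parts: a proof
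of Lieb's theorem, its extension to compressions, and an induction over the
summands that uses Jensen's inequality, the operator monotonicity of the logarithm,
and the monotonicity of the trace exponential.

Most of the effort lies in the first part. Epstein \cite{Eps73} handles it with the
theory of Herglotz functions. The short derivation in \cite{Tro12b} combines a
variational formula with the joint convexity of quantum relative entropy. That
convexity theorem in turn has short proofs by matrix perspectives
\cite{Eff09}, which draw on operator convexity, the operator Jensen inequality, and
tensor products; see also \cite{NEG13}. The whole chain is presented in
\cite[Ch.~8]{Tro15}. The argument below replaces all three parts.

Complex interpolation has a long history in this subject, and we borrow from it.
The closest works are those of Sutter, Berta, and Tomamichel \cite{SBT17} and of
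Huang \cite{Hua19}. The first paper interpolates a product of complex matrix
exponentials, which is unitary on the imaginary axis, and obtains a
Golden--Thompson inequality for many matrices. That inequality, together with
Step~3 of our proof, would yield the case $\mat{V}=\Id$ of
Theorem~\ref{thm:trace}. Garg, Lee, Song, and Srivastava \cite{GLSS18} use a
variant of it to prove a matrix Chernoff bound for expander walks. Huang proves
generalizations of Lieb's theorem by interpolating products of the form
$\mat{P}^{z}\mat{Q}^{-z}$, where $\mat{Q}$ is an average of the matrices $\mat{P}$.
Our factors cancel in the same way. Huang traces the construction to Lieb's use of
the maximum modulus principle in \cite{Lie73}.

Both \cite{SBT17} and \cite{Hua19} rely on the Stein--Hirschman interpolation
theorem for Schatten norms, followed by a Lie--Trotter limit. Our contribution is
to put the expectation, the compression, and all the summands inside one scalar
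function whose derivative vanishes at the origin. Hadamard's theorem then takes the
place of operator interpolation, and the product rule takes the place of the
Lie--Trotter formula. We have not found this argument in the literature.

\subsection{Outline}
Section~\ref{sec:background} fixes notation and records two textbook facts, with
proofs. Section~\ref{sec:tails} contains the whole proof of the main theorem.
Section~\ref{sec:cov} applies it to covariance estimation.

\section{Background and Notation}\label{sec:background}

Matrices are complex unless we say otherwise. The eigenvalues of a self-adjoint
matrix are listed as $\lambda_1\ge\lambda_2\ge\cdots$, and $\preceq$ is the
semidefinite order. We write $\|\cdot\|$ for the spectral norm, $\fnorm{\cdot}$ for
the Frobenius norm, and
$\Isom{d}{n}=\{\mat{V}\in\C^{n\times d}:\mat{V}^*\mat{V}=\Id\}$. When $\mat{A}$ is
self-adjoint, $\e^{z\mat{A}}$ has norm at most $\e^{|\Re z|\,\|\mat{A}\|}$, and it
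is unitary if $\Re z=0$. When $\mat{P}$ is positive semidefinite and
$\|\mat{W}\|\le1$, we have $|\tr(\mat{P}\mat{W})|\le\tr\mat{P}$, as one sees by
computing the trace in an eigenbasis of $\mat{P}$.

\begin{prop}[Courant--Fischer, easy half]\label{prop:cf}
If $\mat{S}$ is a self-adjoint $n\times n$ matrix and
$\mat{V}\in\Isom{n-k+1}{n}$, then
$\lambda_k(\mat{S})\le\lmax(\mat{V}^*\mat{S}\mat{V})$.
\end{prop}

\begin{proof}
By a dimension count, the range of $\mat{V}$ contains a unit vector $\mat{u}$ in
the span of $k$ leading eigenvectors of $\mat{S}$. This vector has
$\mat{u}^*\mat{S}\mat{u}\ge\lambda_k(\mat{S})$.
\end{proof}

\begin{prop}[Hadamard's three-lines theorem]\label{prop:three}
Let $f$ be an entire function that is bounded on the strip $0\le\Re z\le1/2$.
Suppose that $|f|\le\alpha$ on the line $\Re z=0$ and $|f|\le\beta$ on the line
$\Re z=1/2$, where $\alpha,\beta>0$. Then
$|f(x)|\le\alpha^{1-2x}\beta^{2x}$ for $0\le x\le1/2$.
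\end{prop}

\begin{proof}
For $\varepsilon>0$, the function
$f(z)\,\alpha^{2z-1}\beta^{-2z}/(1+\varepsilon z)$ has modulus at most one on both
lines, and it tends to zero at infinity in the strip. Apply the maximum modulus
principle on tall rectangles, and let $\varepsilon\downarrow0$.
\end{proof}

\section{Tail Bounds for Every Eigenvalue}\label{sec:tails}

We begin with a bound on the expected trace exponential of a compressed sum. The
choice $\mat{H}=\sum_j\mat{V}^*\mat{A}_j\mat{V}$ gives \cite[Thm.~3.2]{GT11}, which
is where the original argument calls on the Lieb--Seiringer theorem.

\begin{thm}\label{thm:trace}
Let $\mat{X}_1,\dots,\mat{X}_m$ be independent random self-adjoint $n\times n$
matrices, and let $\mat{A}_1,\dots,\mat{A}_m$ be fixed self-adjoint matrices with
$\E\e^{\mat{X}_j}\preceq\e^{\mat{A}_j}$. Fix $\mat{V}\in\Isom{d}{n}$ and a
self-adjoint $d\times d$ matrix $\mat{H}$, and set
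\[
\mat{Y}=\mat{H}+\sum\nolimits_j\mat{V}^*(\mat{X}_j-\mat{A}_j)\mat{V}.
\]
Then $\E\tr\e^{\mat{Y}}\le\tr\e^{\mat{H}}$.
\end{thm}

\begin{proof}
Let $\chi$ be the indicator of the event $\{\max_j\|\mat{X}_j\|\le R\}$, with $R$
large enough that the event has positive probability. Put
\[
a=\E\big[\chi\tr\e^{\mat{Y}}\big]\qquad\text{and}\qquad b=\tr\e^{\mat{H}}.
\]
Both numbers are finite and positive. By monotone convergence as $R\to\infty$, it
suffices to show that $a\le b$. For $z\in\C$, define
\begin{gather*}
\mat{M}_j(z)=\e^{z\mat{X}_j}\e^{-z\mat{A}_j},\qquad
\mat{F}(z)=\mat{M}_m(z)\cdots\mat{M}_1(z)\,\mat{V}\e^{z\mat{H}},\\
f(z)=\E\Big[\chi\tr\big(\e^{(1-z)\mat{Y}}\,\mat{V}^*\mat{F}(z)\big)\Big].
\end{gather*}
The integrand is entire and, thanks to $\chi$, is bounded by a constant on each
vertical strip of finite width. So $f$ is entire and bounded on
$0\le\Re z\le1/2$, and we may differentiate under the expectation.

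\smallskip
\emph{Step 1: The origin.} The product rule gives $\mat{V}^*\mat{F}(0)=\Id$ and
$\mat{V}^*\mat{F}'(0)=\mat{Y}$. Hence
\[
f(0)=a\qquad\text{and}\qquad
f'(0)=\E\big[\chi\tr(-\mat{Y}\e^{\mat{Y}}+\e^{\mat{Y}}\mat{Y})\big]=0.
\]

\emph{Step 2: The line $\Re z=0$.} The matrix $\e^{-z\mat{Y}}\mat{V}^*\mat{F}(z)$
is a product of unitary matrices, $\mat{V}^*$, and $\mat{V}$, so its norm is at
most one. Hence $|f(z)|\le a$.

\smallskip
\emph{Step 3: The line $\Re z=1/2$.} Now $z+\bar z=1$, so
\[
\E\big[\mat{M}_j(z)^*\mat{M}_j(z)\big]
=\e^{-\bar z\mat{A}_j}\big(\E\e^{\mat{X}_j}\big)\e^{-z\mat{A}_j}
\preceq\e^{-\bar z\mat{A}_j}\e^{\mat{A}_j}\e^{-z\mat{A}_j}=\Id.
\]
Therefore $\E\fnorm{\mat{M}_j(z)\mat{T}}^2\le\E\fnorm{\mat{T}}^2$ for any random
matrix $\mat{T}$ independent of $\mat{X}_j$. Remove the factors
$\mat{M}_m,\dots,\mat{M}_1$ one at a time to obtain
\[
\E\fnorm{\mat{F}(z)}^2\le\fnorm{\mat{V}\e^{z\mat{H}}}^2=b.
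\]
Since $\fnorm{\e^{(1-z)\mat{Y}}\mat{V}^*}^2=\tr\e^{\mat{Y}}$, the Cauchy--Schwarz
inequality yields $|f(z)|\le\sqrt{ab}$.

\smallskip
By Steps 2 and 3, Proposition~\ref{prop:three} applies with $\alpha=a$ and
$\beta=\sqrt{ab}$. Together with Step~1, it shows that
\[
a+\mathrm{O}(x^2)=|f(x)|\le a\,(b/a)^x=a+a\,x\log(b/a)+\mathrm{O}(x^2)
\qquad\text{as }x\downarrow0.
\]
Thus $\log(b/a)\ge0$.
\end{proof}

The main theorem of Gittens and Tropp \cite[Thm.~3.3]{GT11} now needs only Markov's
inequality.

\begin{thm}[Minimax Laplace Transform]\label{thm:main}
Let $\mat{X}_1,\dots,\mat{X}_m$ be independent random self-adjoint $n\times n$
matrices with sum $\mat{S}$. Let $1\le k\le n$, and let $g:(0,\infty)\to\R$. Fix
$\theta>0$ and $\mat{V}\in\Isom{n-k+1}{n}$.
\begin{enumerate}[(i)]
\item If fixed self-adjoint matrices $\mat{A}_j$ satisfy
$\E\e^{\theta\mat{X}_j}\preceq\e^{g(\theta)\mat{A}_j}$, then, for all $t\in\R$,
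\[
\Prob{\lambda_k(\mat{S})\ge t}\le
\e^{-\theta t}\cdot\tr\exp\Big\{g(\theta)\sum\nolimits_j\mat{V}^*\mat{A}_j\mat{V}\Big\}.
\]
\item If fixed self-adjoint matrices $\mat{A}_j(\mat{V})$ of dimension $n-k+1$
satisfy
$\E\e^{\theta\mat{V}^*\mat{X}_j\mat{V}}\preceq\e^{g(\theta)\mat{A}_j(\mat{V})}$,
then, for all $t\in\R$,
\[
\Prob{\lambda_k(\mat{S})\ge t}\le
\e^{-\theta t}\cdot\tr\exp\Big\{g(\theta)\sum\nolimits_j\mat{A}_j(\mat{V})\Big\}.
\]
\end{enumerate}
In particular, when the hypothesis of either part holds for all $\theta$ and
$\mat{V}$, the right-hand side may be replaced by its infimum over $\theta>0$ and
$\mat{V}\in\Isom{n-k+1}{n}$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:cf} gives
$\e^{\theta\lambda_k(\mat{S})}\le\tr\e^{\theta\mat{V}^*\mat{S}\mat{V}}$, so
Markov's inequality implies
\[
\Prob{\lambda_k(\mat{S})\ge t}\le
\e^{-\theta t}\cdot\E\tr\e^{\theta\mat{V}^*\mat{S}\mat{V}}.
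\]
For (i), apply Theorem~\ref{thm:trace} to the matrices $\theta\mat{X}_j$ and
$g(\theta)\mat{A}_j$, with $\mat{H}=g(\theta)\sum_j\mat{V}^*\mat{A}_j\mat{V}$. For
(ii), apply it to the matrices $\theta\mat{V}^*\mat{X}_j\mat{V}$ and
$g(\theta)\mat{A}_j(\mat{V})$, with the identity as the embedding and
$\mat{H}=g(\theta)\sum_j\mat{A}_j(\mat{V})$. In both cases
$\mat{Y}=\theta\mat{V}^*\mat{S}\mat{V}$.
\end{proof}

Theorem~\ref{thm:intro} is part (i) with $\theta=g(\theta)=1$.

\begin{remark}
The concavity theorems are consequences of Theorem~\ref{thm:trace}. Let
$\mat{P}=\sum_iw_i\mat{P}_i$ be a convex combination of positive-definite matrices,
and let $\mat{K}$ be self-adjoint. Take $m=1$, let $\mat{X}_1$ equal
$\log\mat{P}_i$ with probability $w_i$, and set $\mat{A}_1=\log\mat{P}$ and
$\mat{H}=\mat{K}+\mat{V}^*\mat{A}_1\mat{V}$. The conclusion reads
\[
\sum\nolimits_iw_i\tr\exp\{\mat{K}+\mat{V}^*(\log\mat{P}_i)\mat{V}\}
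\le\tr\exp\{\mat{K}+\mat{V}^*(\log\mat{P})\mat{V}\}.
\]
This is the Lieb--Seiringer theorem as it is used in \cite{GT11}. The case
$\mat{V}=\Id$ is Lieb's theorem.
\end{remark}

\section{An Application to Covariance Estimation}\label{sec:cov}

The principal application in \cite{GT11} is to sample covariance matrices. For
completeness, we derive it from Theorem~\ref{thm:main}. An exact Gaussian integral
lets us skip the moment estimates and the Bernstein inequality used there. We make
no claim of novelty for the resulting rate. The whitening step below appears in
\cite[\S7.2]{GT11}, and general relative deviation bounds are developed in
\cite{BS24}.

Let $\mat{C}\in\R^{p\times p}$ be positive semidefinite, and draw independent
samples $\mat{\eta}_1,\dots,\mat{\eta}_m$ from $\mathcal{N}(\mat{0},\mat{C})$.
Denote the eigenvalues of $\mat{C}$ by $\lambda_k$ and those of
$m^{-1}\sum_j\mat{\eta}_j\mat{\eta}_j^*$ by $\hat\lambda_k$.

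\begin{thm}\label{thm:cov}
Suppose that $\lambda_k>0$, and set $r_k=\sum_{i\ge k}\lambda_i/\lambda_k$. For
$\varepsilon\in(0,1]$,
\begin{align*}
\Prob{\hat\lambda_k\ge(1+\varepsilon)\lambda_k}
&\le(p-k+1)\cdot\e^{-m\varepsilon^2/(16r_k)},\\
\Prob{\hat\lambda_k\le(1-\varepsilon)\lambda_k}
&\le k\cdot\e^{-m\varepsilon^2/(16k)}.
\end{align*}
\end{thm}

\begin{cor}\label{cor:cov}
Suppose that $\lambda_\ell>0$ and $\sum_{i>\ell}\lambda_i\le K\lambda_1$. Put
$\kappa_\ell=\lambda_1/\lambda_\ell$, and let $\varepsilon,\delta\in(0,1]$. If
\[
m\ge16\,\varepsilon^{-2}(\ell+K\kappa_\ell)\log\big(\ell(p+1)/\delta\big),
\]
then, with probability at least $1-\delta$, we have
$|\hat\lambda_k-\lambda_k|\le\varepsilon\lambda_k$ for all $k=1,\dots,\ell$.
\end{cor}

\begin{proof}
For $k\le\ell$, both $r_k$ and $k$ are at most $\ell+K\kappa_\ell$. Sum the bounds
of Theorem~\ref{thm:cov} over these $k$.
\end{proof}

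Since $\ell+K\kappa_\ell\le(1+K)\kappa_\ell^2\ell$, the corollary contains
\cite[Thm.~1.1]{GT11}, which asks for
$\Omega(\varepsilon^{-2}\kappa_\ell^2\ell\log p)$ samples when $K=\mathrm{O}(1)$.

\subsection{Proof of Theorem~\ref{thm:cov}}
Both tails depend on one lemma, which we prove in the next subsection.

\begin{lemma}\label{lem:mgf}
Let $\mat{\xi}\sim\mathcal{N}(\mat{0},\mat{G})$ be a real Gaussian vector with
$\tau=\tr\mat{G}>0$. For real $\theta$ with $|\theta|\le1/(4\tau)$,
\[
\E\e^{\theta\mat{\xi}\mat{\xi}^*}\preceq\exp\{(\theta+4\tau\theta^2)\mat{G}\}.
\]
\end{lemma}

\begin{proof}[Proof of the upper tail]
Let the columns of $\mat{V}$ be real orthonormal eigenvectors of $\mat{C}$ for
$\lambda_k,\dots,\lambda_p$. The covariance
$\mat{G}=\mat{V}^*\mat{C}\mat{V}$ of $\mat{V}^*\mat{\eta}_j$ has largest eigenvalue
$\lambda_k$ and trace $\tau=r_k\lambda_k$. Set $\theta=\varepsilon/(8\tau)$. By
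Lemma~\ref{lem:mgf}, Theorem~\ref{thm:main}(ii) applies to
$\mat{X}_j=\mat{\eta}_j\mat{\eta}_j^*$ with $\mat{A}_j(\mat{V})=\mat{G}$ and
$g(\theta)=\theta+4\tau\theta^2$. It bounds the probability by
\[
\e^{-\theta m(1+\varepsilon)\lambda_k}\cdot(p-k+1)\,
\e^{m(\theta+4\tau\theta^2)\lambda_k}
=(p-k+1)\,\e^{-m\varepsilon^2/(16r_k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower tail]
Let the columns of $\mat{W}$ be real orthonormal eigenvectors of $\mat{C}$ for
$\lambda_1,\dots,\lambda_k$, and let $\mat{\Lambda}=\mat{W}^*\mat{C}\mat{W}$. The
vectors $\mat{\xi}_j=\mat{\Lambda}^{-1/2}\mat{W}^*\mat{\eta}_j$ are independent and
standard normal in $\R^k$. Write $\mat{Z}=\sum_j\mat{\xi}_j\mat{\xi}_j^*$.
Proposition~\ref{prop:cf}, applied to $-\sum_j\mat{\eta}_j\mat{\eta}_j^*$ and
$\mat{W}$, gives
\[
m\hat\lambda_k\ge\lmin(\mat{\Lambda}^{1/2}\mat{Z}\mat{\Lambda}^{1/2})
\ge\lambda_k\,\lmin(\mat{Z}).
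\]
So the event in question forces $\lmax(-\mat{Z})\ge-m(1-\varepsilon)$. Set
$\theta=\varepsilon/(8k)$. By Lemma~\ref{lem:mgf} at $-\theta$,
Theorem~\ref{thm:main}(i) applies to the largest eigenvalue of $-\mat{Z}$ with
$\mat{A}_j=\mat{V}=\Id$ and $g(\theta)=-\theta+4k\theta^2$. It bounds the
probability by
\[
\e^{\theta m(1-\varepsilon)}\cdot k\,\e^{m(-\theta+4k\theta^2)}
=k\,\e^{-m\varepsilon^2/(16k)}.\qedhere
\]
\end{proof}

\subsection{Proof of the supporting lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
We may assume that $\mat{G}$ is diagonal, with entries $\gamma_i$. The derivative
of $s\mapsto\e^{s\mat{\xi}\mat{\xi}^*}$ is
$\e^{s\|\mat{\xi}\|^2}\mat{\xi}\mat{\xi}^*$. For $|s|\le1/(4\tau)$, its expectation
is diagonal, with entries $\gamma_ic_i(s)$, where
\[
c_i(s)=(1-2s\gamma_i)^{-1}\prod\nolimits_q(1-2s\gamma_q)^{-1/2}.
\]
If $s\ge0$, then $\prod_q(1-2s\gamma_q)\ge1-2s\tau$, and so
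$c_i(s)\le(1-2s\tau)^{-3/2}\le1+8s\tau$. The last inequality holds by convexity,
because it holds at $s\tau=0$ and at $s\tau=1/4$. If $s\le0$, then
$1-2s\gamma_q\le\e^{-2s\gamma_q}$, and so $c_i(s)\ge\e^{3s\tau}\ge1+8s\tau$. For
either sign of $\theta$, it follows that
$\int_0^\theta c_i(s)\,\mathrm{d}s\le\theta+4\tau\theta^2$. Therefore
\[
\E\e^{\theta\mat{\xi}\mat{\xi}^*}\preceq\Id+(\theta+4\tau\theta^2)\mat{G}
\preceq\exp\{(\theta+4\tau\theta^2)\mat{G}\}.\qedhere
\]
\end{proof}

\end{document}
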